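# A Polynomial Kernel for Shortest Cycles Through Specified Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract**

SHORTEST $K$-CYCLE asks whether an undirected graph has a cycle with at most $\ell$ edges through all vertices of a given set $K$. We show that it has a randomized polynomial kernel parameterized by $|K|$ alone. Not even a polynomial compression was known, and Wahlström asked for one in 2013. The kernel follows from a sparsification theorem: in a graph with $n$ vertices and $k$ terminals one can find $(k+\log n)^{\mathcal O(1)}$ paths from which a shortest solution can be assembled, however the terminals are linked outside the graph. Our method also gives a small certificate system for minimum-length linkages between terminal sets in directed graphs.

## 1 Introduction

Path and cycle problems supply the standard examples of the limits of kernelization. None of $k$-PATH [4], DISJOINT PATHS and DISJOINT CYCLES [6] has a polynomial kernel unless NP $\subseteq$ coNP/poly. Bodlaender, Jansen and Kratsch [5] obtained polynomial kernels for parameters that restrict the whole graph, such as the vertex cover number. They also showed that this approach fails already for a modulator to outerplanar graphs. This leaves the question of which hard path and cycle problems can be preprocessed on arbitrary graphs.

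The main candidate is the search for a cycle through a given vertex set $K$. Here the parameter $|K|$ bounds neither the structure of the graph nor the size of a solution. Björklund, Husfeldt and Taslaman [2] find a shortest such cycle in randomized time $2^{|K|}n^{\mathcal O(1)}$. Wahlström [14] compressed the *existence* problem into $\mathcal O(|K|^3)$ bits, with a target language that is not known to be in NP. He asked whether the *shortest* cycle problem admits any polynomial compression. The difficulty is that tracking lengths turns the entries of his small matrix into power series, and because of cancellation the number of relevant coefficients can grow with $n$.

We answer this question with a proper kernel. The paper contains four results.

1. SHORTEST $K$-CYCLE has a randomized polynomial kernel parameterized by $|K|$, with no false positives (Theorem 4). The optimum is preserved exactly and may be arbitrarily large compared to $|K|$. The existence problem is the special case $\ell=n$.

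2. More generally, a list of $(k+\log n)^{\mathcal O(1)}$ paths contains the pieces of a shortest solution for all ways of joining the $k$ terminals outside the graph (Theorem 3).

3. After ties are broken at random, we can compute a vector space of dimension at most $k^2$ that contains the incidence vector of the optimal solution (Theorem 1). The same tool applies to minimum-length linkages in directed graphs (Theorem 5).

4. In a graph of small maximum degree, the optimal solution splits into few subpaths, each lying on a path that is determined by four vertices (Theorem 2).

**Related work.** Gahlawat, Rathod and Zehavi [8] gave an almost linear kernel for the existence problem on planar graphs. The matroid kernels of Kratsch and Wahlström [10] preserve linkages between terminals, but not their lengths. The rank-based approach [3] preserves lengths, but keeps exponentially many partial solutions.

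We borrow several ideas. The sum of determinants in Theorem 1 and the elimination of non-terminals are Wahlström's [14]. Passing from a space of power series to its initial terms is standard in tropical geometry [11]. Keeping a basis of low-degree polynomials follows Jansen and Pieterse [9]. Our covers are a reformulation of Suurballe's method for two disjoint paths [13]. Theorem 2 is in the spirit of the restoration lemma of Afek et al. [1], and we use the small intersections of unique shortest paths as Coppersmith and Elkin do [7]. The last step, a binary encoding of lengths followed by a Karp reduction, is taken from [5].

**Organization.** Section 2 fixes notation. Section 3 develops the algebraic tool and two marking procedures based on it. Section 4 is combinatorial and describes the structure of optimal solutions. Section 5 combines the two, and Section 6 lists open questions.

## 2 Preliminaries

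**Graphs.** Graphs are simple and, unless stated otherwise, undirected. They have $n$ vertices and $m$ edges. For a path $P$ we write $P[x,y]$ for its subpath between $x$ and $y$. The *interior* of a walk consists of all its vertex occurrences except the first and the last.

**Kernelization.** A *randomized polynomial kernel* maps an instance with parameter $k$, in polynomial time, to an instance of the same problem of size $k^{\mathcal O(1)}$. We require that NO-instances always map to NO-instances, and that YES-instances map to YES-instances with probability at least $1-2^{-k}$.

**Problems considered in this work.** Our main problem is the following.

> SHORTEST $K$-CYCLE
> **Input:** A graph $G$, a set $K\subseteq V(G)$, and an integer $\ell\le n$.
> **Parameter:** $|K|$.
> **Question:** Does $G$ have a cycle with at most $\ell$ edges that contains $K$?

We work in a more flexible setting. Let $T$ be an independent set of $k\ge2$ *terminals*, each of degree at most one. A *context* $O$ is a nonempty set of disjoint pairs of terminals, viewed as edges outside $G$. An *$O$-tour* is a subgraph $C$ of $G$ such that $C$ together with all of $O$ forms one cycle. The components of $C$ are paths between terminals, which we call *segments*.

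**Observation 1.** Let $|K|\ge3$. Replace each $v\in K$ by two nonadjacent copies, attach a new pendant terminal to each copy, and let $O$ pair these two terminals. There is a cycle through $K$ with $j$ edges if and only if there is an $O$-tour with $j+2|K|$ edges.

**Weights.** Give each edge the weight $w_0(e)=2m^2+\rho_e$, where the $\rho_e$ are independent and uniform in $\{1,\dots,2m\}$. A lightest tour is then a shortest one. The isolation lemma [12] states that any fixed nonempty family of edge sets has a unique member of minimum $\rho$-weight with probability at least $1/2$. Hence, for each context that has a tour, the lightest tour is unique with probability at least $1/2$.

For the combinatorial arguments we number the edges and put $w(e_i)=w_0(e_i)+4^{-i}$. A unique lightest tour remains lightest. A *geodesic* is a path of minimum $w$-weight between its ends. The following properties hold in $G$ and in all its subgraphs.

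- **(W1)** No nontrivial combination of edge weights with coefficients in $\{-2,\dots,2\}$ is zero. In particular geodesics are unique, and two geodesics that meet intersect in a path.
- **(W2)** Every edge is a geodesic.
- **(W3)** The weights of nonempty edge sets lie in $h=\mathcal O(\log n)$ intervals of the form $[s,2s)$.

## 3 A linear description of lightest tours

Put $d=k^2$. Linear forms $(\alpha_e)_{e\in E(G)}$ in $d$ variables over a field $\mathbb F$ *describe* an edge set $C$ if there is a point $\lambda\in\mathbb F^d$ with $\alpha_e(\lambda)=1$ for $e\in C$ and $\alpha_e(\lambda)=0$ otherwise. We will compute such forms without knowing $C$ or $\lambda$.

The first lemma applies to graphs and digraphs with any set $T$ of $k$ terminals. Let $\mathbb F$ be a prime field of polynomial size. Let $A$ be the matrix indexed by $V(G)$ with ones on the diagonal, a variable $x_e$ in the positions of each edge or arc $e$, and zeros elsewhere. Put $U=V(G)\setminus T$, and define
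$$\delta(U')=\det A[U',U']\quad(U'\subseteq U),\qquad M=A[T,T]-A[T,U]\,A[U,U]^{-1}A[U,T].$$
Each $\delta(U')$ has constant term $1$. We write $x^C=\prod_{e\in C}x_e$, and we weigh monomials by giving $x_e$ the weight $w_0(e)$.

**Lemma 1.** *In polynomial time one can compute forms that describe every edge set $C$ with the following property: for some polynomial $f$ in the entries of $M$, the product $Z=\delta(U)f(M)$ is a polynomial whose unique lightest monomial is $x^C$.*

*Proof.* Let $J$ be the matrix with rows indexed by $T\times T$ and columns by edges, whose entries are $x_e\,\partial M_{ij}/\partial x_e$ after substituting $t^{w_0(e')}$ for every variable $x_{e'}$. These are rational functions in $t$ of polynomial degree. They can be computed using $\partial(B^{-1})=-B^{-1}(\partial B)B^{-1}$.

Call a rational function *regular* if it has no pole at $t=0$. Apply Gauss–Jordan elimination to $J$ as follows. Take a nonzero unprocessed row, divide it by an entry of least order at $t=0$, and clear the column of that entry in all other rows. The chosen row becomes regular. Rows processed earlier stay regular, because we subtract regular multiples of a regular row. All intermediate entries are quotients of minors of $J$, so the process takes polynomial time.

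We obtain at most $d$ regular rows $b_1,b_2,\dots$ that span the row space of $J$ over $\mathbb F(t)$ and form an identity matrix in the pivot columns. Define
$$\alpha_e(\lambda)=\sum_i\lambda_i\,b_{i,e}(0).$$

Now let $C$, $f$ and $Z$ be as stated. Under the same substitution consider the vector with coordinates
$$y_e=\frac{x_e\,\partial f(M)/\partial x_e}{f(M)}=\frac{x_e\,\partial Z/\partial x_e}{Z}-\frac{x_e\,\partial\delta(U)/\partial x_e}{\delta(U)} .$$
By the chain rule, $y$ lies in the row space of $J$. Since $x^C$ is the unique lightest monomial of $Z$, the first quotient on the right is regular, with value $1$ at $t=0$ if $e\in C$ and value $0$ otherwise. The second quotient is regular and vanishes at $t=0$.

The coefficients of $y$ in the basis $b_1,b_2,\dots$ are its pivot coordinates, so they are regular. Their values at $t=0$ give the required point $\lambda$. □

**Theorem 1.** *In polynomial time one can compute forms over $\mathrm{GF}(2)$ that describe the lightest $O$-tour, for every context $O$ for which this tour is unique under $w_0$.*

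*Proof.* Let $X$ contain one terminal from each pair of $O$, and let $Y$ contain the other ones. A nonzero term of $\det A[U\cup X,U\cup Y]$ consists of disjoint paths from $X$ to $Y$ and a permutation of the remaining vertices of $U$. Hence, over $\mathrm{GF}(2)$,
$$\delta(U)\det M[X,Y]=\det A[U\cup X,U\cup Y]=\sum_{\mathcal P}x^{\mathcal P}\,\delta(U\setminus V(\mathcal P)),\tag{1}$$
where $\mathcal P$ ranges over the systems of $|X|$ disjoint paths from $X$ to $Y$.

Fix one terminal of $O$, and sum (1) over all choices of $X$ that contain it. If $\mathcal P$ and $O$ together form $c$ cycles, then $\mathcal P$ occurs $2^{c-1}$ times. Thus exactly the tours survive. Every minor $\delta(U')$ has constant term $1$, so a unique lightest tour $C$ gives the unique lightest monomial $x^C$ of the sum. Apply Lemma 1. □

A linear description lets us mark few objects while retaining all those that matter for the unknown tour. Call a set of polynomials *active* if one of them is nonzero at $\lambda$.

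**Lemma 2.** *Given sets of polynomials from a space of dimension $D$, and an integer $j$, one can mark at most $jD$ of the sets in polynomial time such that the following holds. For every $\lambda$ with at most $j$ active sets, all active sets are marked.*

*Proof.* Perform $j$ rounds. In each round, mark at most $D$ unmarked sets whose span equals the span of all unmarked sets. As long as an active set is unmarked, each round marks an active set. □

**Lemma 3.** *Given linear forms, a family $\mathcal F$ of edge sets and an integer $r\ge1$, one can select $\mathcal O(rd\log n)$ members of $\mathcal F$ in polynomial time such that the following holds. If $C$ is described by the forms and is covered by some $r$ members of $\mathcal F$, then $C$ is covered by the selected members.*

*Proof.* Maintain a set $N$ of edges, initially $E(G)$, that contains all edges of $C$ not yet covered. Repeat the following until $N$ is empty.

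If a member of $\mathcal F$ contains at least $|N|/(2rd)$ edges of $N$, select it and remove its edges from $N$. This happens $\mathcal O(rd\log n)$ times.

Otherwise $|C\cap N|\le\lfloor |N|/(2d)\rfloor$. Apply Lemma 2 with this bound to the sets $\{\alpha_e\}$ for $e\in N$. It marks at most $|N|/2$ edges, including all of $C\cap N$. Remove the others from $N$. □

## 4 The structure of lightest tours

Segments need not be geodesics, since two of them may compete for the same route over a long distance. Section 4.1 defines the paths that arise from such competition. Section 4.2 shows that few of them suffice to describe a lightest tour.

### 4.1 Ears, covers and tracks

Let $P$ be a geodesic, ordered from one end to the other, and let $\operatorname{pos}(x)$ be the weight of its initial part up to $x$. An *ear* of $P$ is a nontrivial walk $R$ from a vertex $x\in P$ to a vertex $y\in P$ that has no edge and no interior vertex on $P$. Its *span* is the set of vertices $z\in P$ with $x<z<y$. Its *excess* is
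$$\operatorname{ex}(R)=w(R)-(\operatorname{pos}(y)-\operatorname{pos}(x))>0 .$$

Let $u<v$ be nonconsecutive vertices of $P$. A *$(u,v)$-cover* is a collection of ears with ends in $P[u,v]$ whose spans contain all interior vertices of $P[u,v]$. It is *optimal* if its total excess is minimum. An optimal cover can be found in polynomial time: compute a lightest ear for each pair of ends and solve an interval covering problem.

**Lemma 4.** *If a $(u,v)$-cover exists, then the optimal one is unique. It consists of internally disjoint paths $R_1,\dots,R_j$, where $R_i$ runs from $u_i$ to $v_i$. Both sequences of ends are strictly increasing, with $u_1=u$, $v_j=v$, and $u_{i+1}<v_i\le u_{i+2}$ wherever these are defined.*

*Proof.* The ears of an optimal cover are paths, and none of them can be omitted. So no span contains another, and we can number the ears with both sequences increasing. For $i<j$ the vertex $v_i$ must be covered, which gives $u_{i+1}<v_i$. If $u_{i+2}<v_i$, then $R_{i+1}$ could be omitted.

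Suppose that $R_i$ and $R_{i'}$ share an interior vertex, where $i<i'$. Exchanging their tails gives two ears with the same total excess. The one from $u_i$ to $v_{i'}$ covers both original spans by itself, which contradicts optimality.

In the total excess, each ear edge therefore has coefficient $1$, and each edge of $P$ has coefficient $0$, $-1$ or $-2$. By (W1) two optimal covers have the same ear edges, and hence the same ears. □

An optimal cover defines two *lanes*. One is obtained from $P$ by replacing $P[u_i,v_i]$ with $R_i$ for all odd $i$, and the other by doing so for all even $i$. Lanes are paths, and they meet $P$ in increasing order.

**Definition 1.** A *track* with *spine* $P$ is one of the following.

- A geodesic of $G-V(P)$, where $P$ is a geodesic of $G$ or is empty. Such a track is *simple*.
- A lane of an optimal $(u,v)$-cover of a geodesic $P$.

The *ports* of a lane $L$ are the first and last edges of its ears. For a port $e$, let $L(e)$ be the subpath of $L$ from the preceding port to the following port, both included. If one of them does not exist, then $L(e)$ runs to the corresponding end of $L$.

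There are $\mathcal O(n^4)$ tracks, and all can be listed in polynomial time. By (W2), every ear in $G$ has an interior vertex.

A *departure* of a track $L$ from a path $S$ is a pair $(z,e)$, where $z\in S$ and $e$ is an edge of $L$ at $z$ that is not on $S$. It is *ordinary* if $e$ is a port of $L$ and $z$ is its end on the spine of $L$.

**Lemma 5.** *Let $L$ be a track with spine $P$, and let $S$ be a geodesic.*

1. *If $S$ is disjoint from $P$, then $S\cap L$ is empty or a path, and so $L$ has at most two departures from $S$. If $L$ is a lane, this path lies in a single ear.*
2. *In general, at most six departures of $L$ from $S$ are not ordinary.*

*Proof.* (1) If $L$ is simple, then both paths are geodesics of $G-V(P)$. Otherwise let $x,y\in S\cap L$ occur in this order on $L$, in ears $R_f$ and $R_g$. Replace $L[x,y]$ by $S[x,y]$ in $L[u_f,v_g]$. This gives an ear that covers the spans of all of $R_f,R_{f+1},\dots,R_g$. Its excess is at most that of $R_f,R_{f+2},\dots,R_g$ together. Lemma 4 forces $f=g$ and $L[x,y]=S[x,y]$.

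(2) The graph $S-V(P)$ has at most two components, so at most four departures have $z\notin P$. At most two have $e\in P$, since $S\cap P$ is empty or a path. The others are ordinary. □

**Lemma 6.** *The intersection of two simple tracks consists of at most nine paths.*

*Proof.* Let $L,L'$ have spines $P,P'$. By Lemma 5, $L$ meets $P'-V(P)$ in at most two paths. Hence $L-V(P')$ consists of at most three geodesics of $G-V(P)-V(P')$. The same holds for $L'-V(P)$, and any two of these geodesics intersect in at most one path. □

Lanes can intersect each other many times. However, they almost always agree near a common port.

**Lemma 7.** *Let $L$ be a lane and $L'$ a track. All but $\mathcal O(1)$ ports $e$ of $L$ that lie on $L'$ satisfy $L(e)\subseteq L'$.*

*Proof.* Let $P,P'$ be the spines. Each port under consideration gives a departure of $L'$ from $P$. After discarding six of them, we may assume that $L'$ is a lane and that each remaining edge is a port of both lanes, at the same vertex.

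Let the lanes come from a $(u,v)$-cover $\mathcal R=(R_i)$ and a $(u',v')$-cover $\mathcal R'=(R'_i)$. The common ports attach to the path $Q=P[u,v]\cap P'[u',v']$. Reversing a spine does not change its lanes, so we may assume that both spines order $Q$ in the same way.

Call an ear of either cover *clean* if both its ends lie on $Q$ and its interior avoids the other spine. A clean ear is an ear of both spines, with the same span and excess. In each cover:

- the ears with both ends on $Q$ are consecutive;
- at most four of these are not clean, by Lemma 5(1);
- at most four ears have exactly one end on $Q$, since at most two ears pass over any spine edge.

After discarding $\mathcal O(1)$ further ports, we can therefore divide the common ports into $\mathcal O(1)$ classes. Each class lies in one run of consecutive clean ears of $\mathcal R$, and in one such run of $\mathcal R'$.

Consider a class with at least five ports, ordered by their attachment to $Q$. Let the first lie on $R_f$ and $R'_{f'}$, and the last on $R_g$ and $R'_{g'}$. A lane meets its spine in order and has at most two ports at each vertex, so $f<g$ and $f'<g'$. The first two ears share an interior vertex $y$, and the last two share an interior vertex $y'$.

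Exchange the parts of the covers between $y$ and $y'$. In $\mathcal R$ this replaces $R_f,\dots,R_g$ by the following sequence:

- $R_f$ up to $y$, followed by $R'_{f'}$ from $y$;
- the ears $R'_{f'+1},\dots,R'_{g'-1}$;
- $R'_{g'}$ up to $y'$, followed by $R_g$ from $y'$.

The sequence starts at $u_f$ and ends at $v_g$, and each ear starts before its predecessor ends. Thus it covers all vertices between $u_f$ and $v_g$, and we again have a cover. The same is true for $\mathcal R'$.

The sum of the two total excesses is unchanged, so both new covers are optimal. By uniqueness,
$$(R_{f+1},\dots,R_{g-1})=(R'_{f'+1},\dots,R'_{g'-1}).$$
All but $\mathcal O(1)$ ports $e$ of the class lie on an ear $R_i$ with $f+2<i<g-2$. For these, $L'$ contains $R_{i-2},R_i,R_{i+2}$ and the spine subpaths joining them. Hence it contains $L(e)$. □

### 4.2 Splitting a tour into subpaths of tracks

We first record a duality statement for two disjoint paths. Like Lemma 4, it uses only (W1).

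**Lemma 8.** *Let $\sigma,\tau$ be nonadjacent vertices, let $P^*$ be the geodesic between them, and let $a,b$ be the lightest pair of internally disjoint $\sigma$–$\tau$ paths. Then $a$ and $b$ are the lanes of the optimal $(\sigma,\tau)$-cover of $P^*$.*

*Moreover, there are prices $\pi\ge0$ and a potential $\varphi$ on the component of $\sigma$ with the properties below. We call $z$ priced if $\pi(z)>0$, call a walk free if it has no priced interior vertex, and write $\varphi^+=\varphi+\pi$.*

1. *Every priced vertex lies on $P^*$, lies on $a\cup b$, and belongs to exactly one span of the cover. Each ear of the cover has excess equal to the total price of its span.*
2. *A free walk from $z$ to $z'$ has weight at least $\varphi(z')-\varphi^+(z)$.*
3. *If $z$ precedes $z'$ on one of $a,b,P^*$, then $\varphi(z')-\varphi^+(z)$ is the weight of that subpath plus the prices of its interior vertices.*

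*Proof.* Cut $a$ at its vertices on $P^*$. The resulting ears have total excess at most $w(a)-w(P^*)$, and their spans contain every vertex of $P^*$ missed by $a$. Together with the ears of $b$ they form a cover of excess at most $w(a)+w(b)-2w(P^*)$. The lanes of the optimal cover are internally disjoint, and their total weight is $2w(P^*)$ plus its excess. So they weigh no more than $a$ and $b$, and by (W1) they are $a$ and $b$.

The linear program for covering points by intervals has a totally unimodular matrix, so the optimal cover is also an optimal fractional solution. Let $\pi$ be an optimal dual solution, extended by zero outside the interior of $P^*$. Then every ear has excess at least the price of its span. Complementary slackness gives (1), because a vertex in only one span lies on a lane.

Define the *cost* of a walk as its weight plus the prices of its interior vertices. A $\sigma$–$\tau$ walk either visits a given vertex of $P^*$ or passes over it by an ear. Thus it costs at least as much as $P^*$. By (1), the paths $a$ and $b$ cost exactly as much as $P^*$. Let $\varphi(z)$ be the minimum cost of a walk from $\sigma$ to $z$. Then (2) is the triangle inequality, and (3) holds because all three paths have minimum cost. □

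**Theorem 2.** *If $G$ has maximum degree at most $\Delta$, then a lightest $O$-tour $C$ can be split into $\mathcal O\big(k(hk\Delta)^3\big)$ subpaths of tracks.*

*Proof.* Call a path *irregular* if it is not a subpath of a track. By (W2) no single edge is irregular. If we split a segment greedily into maximal subpaths of tracks, then any two consecutive parts form an irregular path. It therefore suffices to consider a segment $a$ with $N$ edge-disjoint irregular subpaths and to show that $N=\mathcal O((hk\Delta)^3)$.

A *link* is a path with both ends on $C$ and with no edge or interior vertex on $C$. Note that $a$ is a geodesic of the graph obtained by deleting the other segments.

**Finding a ladder.** By (W3), at least $N/h$ of the irregular subpaths have weights in one interval $[s,2s)$. Let $I$ be one of them. The geodesic between its ends is lighter than $I$, so it meets another segment. Follow it from the first end of $I$. Let $y$ be its first vertex on another segment, and let $x$ be its last vertex on $a$ before $y$. Between $x$ and $y$ we have a link of weight less than $2s$. Also, $x$ is at distance less than $2s$ from the first end of $I$, measured along $a$.

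At least a $1/k$ fraction of these links end on the same segment $b$. Among those, keep every twentieth, in the order of the subpaths $I$. Between consecutive starting points, $a$ then has weight at least $16s$ and contains an entire irregular subpath.

The kept links are internally disjoint, since otherwise $a$ would have a shortcut of weight less than $4s$. At most $\Delta$ of them share an end. We retain $\Omega(N/(hk\Delta))$ pairwise disjoint ones and call them *rungs*.

Order $a$ from left to right, and order $b$ in the opposite direction along the cycle formed by $C$ and $O$. The rest of this cycle consists of a *left part*, joining the left ends of $a$ and $b$, and a *right part*, joining their right ends. Segments other than $a,b$ are *third segments*.

Obtain $G'$ by deleting the third segments, identifying the two left ends into a vertex $\sigma$, and identifying the two right ends into a vertex $\tau$. Any two internally disjoint $\sigma$–$\tau$ paths in $G'$ complete a tour. Thus $a,b$ is the lightest such pair. Apply Lemma 8 in $G'$ to obtain $P^*$, $\pi$ and $\varphi$.

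The rungs have the same order on $a$ and on $b$. Indeed, two crossing rungs would let the paths exchange their tails, adding weight less than $4s$ and removing weight at least $16s$.

A *stretch* consists of the subpaths of $a$ and $b$ between two rungs. It is a *window* if the rungs are consecutive. Every vertex of $a\cup b$ outside a stretch lies to its left or to its right. If $z$ is left of a stretch $W$ and $z'$ is right of it, then
$$\varphi(z')-\varphi^+(z)\ \ge\ w(W)/2-4s\ \ge\ w(W)/4.\tag{2}$$
To see this, let $p,p'$ be the ends of the heavier of the two paths in $W$. Lemma 8(3) gives $\varphi(p')\ge\varphi^+(p)+w(W)/2$. The bounding rungs are free, so parts (2) and (3) of that lemma give $\varphi^+(z)\le\varphi^+(p)+2s$ and $\varphi(p')\le\varphi(z')+2s$. Finally, $w(W)\ge16s$.

We use two consequences of (2). First, a free walk in $G'$ between the two sides of $W$ has weight at least $w(W)/4$. Second, if $z$ and $z'$ lie on $P^*$, then $z$ precedes $z'$ there.

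An *exit* is a walk from $a\cup b$ to a third segment, with no interior vertex that is priced or lies on a third segment.

**Claim 1.** *Let $W_1,\dots,W_j$ be disjoint stretches, ordered from left to right, each of weight at least $t/4$. Suppose that for every $i$ with $100<i\le j-100$ there is an exit of weight at most $t$ that starts neither left of $W_{i-3}$ nor right of $W_{i+3}$. Then $j=\mathcal O(k\Delta)$.*

*Proof.* Call the stretch spanned by 100 consecutive $W_i$ a *barrier*. It has weight at least $\max(25t,1600s)$. By (2), no free walk of weight at most $2t+4s$ joins its two sides.

Consider the exits whose indices are multiples of 1000 and at most $j-1000$. From each, extract a link that runs from its last vertex on $a\cup b$ to the third segment. The discarded initial part does not cross a barrier. Hence two disjoint barriers separate the starting points of any two of these links. In particular, the links are internally disjoint.

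If $j$ exceeds a suitable multiple of $k\Delta$, there are three links $\eta_1,\eta_2,\eta_3$, in this order, that start on the same one of $a,b$ and end at distinct vertices of the same third segment $c$. By symmetry, assume that $c$ lies in the left part.

Let $B,B'$ be disjoint barriers between $\eta_1$ and $\eta_2$, with $B$ on the left. The rungs bounding $B$ are disjoint from $\eta_2$ and $\eta_3$, since otherwise a free walk of weight at most $t+2s$ would cross $B'$.

Replace $B$ by its two bounding rungs. We obtain two disjoint cycles that together contain $O$. The left cycle contains $c$, and the right cycle contains the subpath between the starting points of $\eta_2$ and $\eta_3$. Delete this subpath and the subpath of $c$ between the ends of the two links. Adding $\eta_2$ and $\eta_3$ now gives a single cycle through $O$. The new tour is lighter by at least $w(B)-4s-2t>0$, a contradiction. □

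For a stretch $W$, let $P_W$ be the minimal subpath of $P^*$ that contains all vertices of $P^*$ in $W$. Call $W$ *straight* if $P_W$ is empty or is a geodesic of $G$.

**Claim 2.** *There are at most $\mathcal O(hk\Delta)$ pairwise disjoint stretches that are not straight.*

*Proof.* Given such stretches, keep a $1/h$ fraction for which $t/2\le w(P_W)<t$, and then keep every second one. Call them $W_1,\dots,W_j$. By (2), the paths $P_{W_i}$ are disjoint and occur on $P^*$ in this order. The ends of $P_W$ can be joined using $W$ and one rung, so $w(P_W)\le w(W)+2s\le2w(W)$. Thus $w(W_i)\ge t/4$.

The geodesic of $G$ between the ends of $P_{W_i}$ is lighter than $P_{W_i}$, so it meets a third segment. Follow it from the first end $u$ of $P_{W_i}$ until this first happens. Let $z$ be the last vertex on the way that lies on both $P^*$ and $a\cup b$. From $z$ onwards we have an exit of weight less than $t$.

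Since $P^*$ is a geodesic of $G'$, its subpath between $u$ and $z$ has weight less than $t$. Therefore $z$ comes after the first vertex of $P_{W_{i-2}}$ and before the last vertex of $P_{W_{i+1}}$. By (2), it lies neither left of $W_{i-3}$ nor right of $W_{i+3}$. Claim 1 gives $j=\mathcal O(k\Delta)$. □

**Claim 3.** *A straight stretch $W$ has $\mathcal O(hk\Delta)$ windows.*

*Proof.* Put $P=P_W$. Call a vertex *foreign* if it lies on a third segment, or if it is priced and not on $P$. Priced foreign vertices lie on $a\cup b$ outside $W$.

Let $B\subseteq W$ consist of seven consecutive windows, whose parts on $a$ are $a_1,\dots,a_7$. Each $a_i$ is irregular. We show that some walk of weight at most $2w(B)$ leads from $B$ to a foreign vertex and has no priced or foreign interior vertex.

Suppose first that some $a_i$ avoids $P$. The geodesic of $G-V(P)$ between its ends is a track, so it is lighter than $a_i$. By Lemma 8(2,3), it is not a free walk in $G'$. Its initial part up to the first foreign vertex is the required walk.

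Otherwise choose $u'\in a_3\cap P$ and $v'\in a_5\cap P$. By (2), applied to the first and last windows of $B$, every vertex of $a\cup b$ on $P[u',v']$ lies in $B$. Since $a_4$ is irregular, $a[u',v']$ is not a subpath of $P$. Hence it contains an ear of the optimal cover of $P^*$. Let $R_f$ and $R_g$ be the first and last such ears, let $u$ be the start of $R_f$, and let $v$ be the end of $R_g$.

The ears $R_f,R_{f+1},\dots,R_g$ lie in $B$ and form a $(u,v)$-cover of $P$ in $G$. Its total excess is at most $w(B)$. By Lemma 8(1), this excess equals the total price of the interior of $P[u,v]$. The cover is not optimal in $G$, because otherwise $a_4$ would lie on a lane.

Consequently, the optimal $(u,v)$-cover in $G$ contains an ear $R$ whose excess is smaller than the price of its span. By Lemma 8(2,3), $R$ is not a free walk in $G'$, so it has a foreign interior vertex. Start at the last vertex of $a\cup b$ on $P$ that is not after the start of $R$. Follow $P$ to $R$, and then follow $R$ to its first foreign vertex. This walk has weight at most
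$$w(P[u,v])+\operatorname{ex}(R)\le 2w(B),$$
as required.

Now take a maximum collection of disjoint seven-window stretches $B$ in $W$. Keep a $1/h$ fraction with $t/4\le w(B)<t/2$. Except for the first and last 100 of these, the walk just found cannot end at a priced vertex outside $W$, since it would be a free walk across a barrier. So it is an exit, and Claim 1 applies. □

By Claims 2 and 3 there are $\mathcal O((hk\Delta)^2)$ windows. Hence $N=\mathcal O((hk\Delta)^3)$, which proves the theorem. □

## 5 A polynomial kernel for Shortest K-Cycle

We now construct the list of paths. Choose the random weights and compute the forms of Theorem 1. For the analysis, fix a context $O$ whose lightest tour $C$ is unique under $w_0$. The algorithm uses neither $O$ nor $C$.

**Reduction Rule 1.** For each vertex $v$, apply Lemma 2 with $j=2$ to the sets $\{\alpha_e\}$ for the edges $e$ at $v$. Delete the unmarked edges at $v$.

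A tour uses at most two edges at $v$, so $C$ survives. The maximum degree is now at most $2k^2$. Let $r=(k+\log n)^{\mathcal O(1)}$ be the bound of Theorem 2 for this degree.

**Reduction Rule 2.** Apply Lemma 3 to the tracks of the current graph, with the bound $r$. Delete all edges that are not on a selected track.

Again $C$ survives. It remains the lightest tour and is still described by the forms, so we can repeat Rule 2 until it deletes nothing.

**Observation 2.** After this process, the edges of $G$ are covered by $q=\mathcal O(rd\log n)$ *selected* tracks, which are tracks of the reduced graph itself.

We call their spines *selected* as well. The graph may still have many vertices of degree at least three, so we next mark the places where $C$ may change from one track to another.

Call a port $e$ of a selected lane $L$ *bad* if $e\in C$ but $L(e)\not\subseteq C$.

**Lemma 9.** *Each selected lane has $\mathcal O(r)$ bad ports. In polynomial time one can mark $\mathcal O(rd^2)$ of its ports, including all bad ones.*

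*Proof.* Split $C$ into at most $r$ subpaths of tracks. Let $I$ be one of them, lying on a track $L'$. By Lemma 7, all but $\mathcal O(1)$ ports $e$ of $L$ on $I$ have $L(e)\subseteq L'$. Such a port can be bad only if $L(e)$ contains an end of $I$, which holds for $\mathcal O(1)$ ports. This proves the first assertion.

A port $e$ is bad exactly when the set $\{\alpha_e(1+\alpha_{e'}):e'\in L(e)\}$ is active. These polynomials have degree at most two, so Lemma 2 applies with $D=(d+1)^2$. □

Let $Z$ consist of the following vertices:

- the terminals and the ends of the selected tracks;
- both ends of each marked port;
- the vertex of each departure of a selected track from a selected spine that is not ordinary.

By Lemmas 5 and 9, $|Z|=\mathcal O(k+qrd^2+q^2)$. The *pieces* of a path with ends in $Z$ are its subpaths between consecutive vertices of $Z$.

Let $\mathcal D_1$ be the set of pieces of selected lanes that contain a port of that lane. For each $D\in\mathcal D_1$ fix such a port $e_D$. Then
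$$D\subseteq C\iff e_D\in C .$$
If $e_D$ is marked, this holds because $D$ is that single edge. Otherwise, if $e_D\in C$, the tour follows the lane from port to port in both directions, until it reaches a marked port or an end of the lane.

The members of $\mathcal D_1$ contained in $C$ are pieces of $C$, and so they are edge-disjoint. Let $C'$ be the union of the other pieces of $C$. It contains no port of a selected lane, and it is described by the computable forms
$$\alpha'_e=\alpha_e+\sum_{D\in\mathcal D_1:\ e\in D}\alpha_{e_D}.$$

**Lemma 10.** *The edges of $C'$ are covered by $\mathcal O(|Z|+rq^2)$ simple tracks.*

*Proof.* There are at most $|Z|$ pieces. Let $z\notin Z$ lie on a selected spine $S$. By Observation 2 and the definition of $Z$, every edge at $z$ belongs to $S$ or is a port of a selected lane. Hence a piece of $C'$ with an interior vertex on $S$ is a subpath of $S$, and thus a simple track. It remains to treat the pieces whose interiors avoid all selected spines.

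Let $P$ be any geodesic. Deleting the vertices of the selected spines leaves at most $q+1$ components of $P$. By Lemma 5(1), each selected track has at most two departures from each component. By Observation 2, at most $2q(q+1)$ edges outside $P$ are therefore incident with these components. In particular, every lane has $\mathcal O(q^2)$ ear ends outside the selected spines.

Split $C$ into at most $r$ subpaths of tracks. Split these further at $Z$, and at all ear ends of the corresponding tracks that lie outside the selected spines. This gives $\mathcal O(|Z|+rq^2)$ paths. Each one that lies in an untreated piece is contained in a simple track, in a spine, or in one ear of an optimal cover.

A spine is a simple track. An ear of an optimal cover of $P$ consists of two edges and a geodesic of $G-V(P)$, so it is covered by three simple tracks. □

**Theorem 3.** *Given $G$ and $T$, a randomized polynomial-time algorithm computes a set $\mathcal D$ of $(k+\log n)^{\mathcal O(1)}$ paths of $G$ such that the following holds with probability at least $1-2^{-k}$. For every context $O$ that has a tour, some shortest $O$-tour is an edge-disjoint union of paths from $\mathcal D$.*

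*Proof.* Carry out the construction above. Then apply Lemma 3 to the forms $\alpha'_e$ and the family of simple tracks, with the bound of Lemma 10. We obtain $(k+\log n)^{\mathcal O(1)}$ simple tracks that cover $C'$.

Extend $Z$ to a set $Z'$ by adding the ends of these tracks and the ends of the paths in their pairwise intersections. By Lemma 6, $|Z'|=(k+\log n)^{\mathcal O(1)}$. Cut the new tracks at $Z'$, and let $\mathcal D_2$ be the set of resulting paths.

At a vertex outside $Z'$, all new tracks through it use the same two edges. Thus every subpath of $C'$ between consecutive vertices of $Z'$ belongs to $\mathcal D_2$. It follows that $C$ is an edge-disjoint union of paths from $\mathcal D_1\cup\mathcal D_2$.

The bounds on size and running time hold for every choice of weights. For each context that has a tour, the construction succeeds with probability at least $1/2$. Repeat it $k^2$ times independently and take the union of the outputs. There are at most $k^k$ contexts, so the failure probability is at most $k^k2^{-k^2}\le2^{-k}$. □

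**Theorem 4.** SHORTEST $K$-CYCLE *admits a randomized polynomial kernel parameterized by $|K|$.*

*Proof.* If $|K|\le2$ or $|K|<\log_2 n$, the $2^{|K|}n^{\mathcal O(1)}$-time algorithm of [2] finds a shortest cycle through $K$ in randomized polynomial time. We repeat it to reduce the error, and return a constant-size YES-instance exactly when it produces a suitable cycle. Otherwise we return a constant-size NO-instance.

In the remaining case apply Observation 1, with $k=2|K|$, and then Theorem 3. The set $\mathcal D$ has $k^{\mathcal O(1)}$ members. Say that two of its paths *conflict* if they share a vertex that is interior to at least one of them. Discard the graph and record only:

- the ends of each path, after renaming these vertices;
- its number of edges, in binary;
- the conflicting pairs;
- the context $O$ and the budget $\ell+2|K|$.

Since $\log_2 n\le|K|$, this takes $k^{\mathcal O(1)}$ bits.

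View the paths as edges of a multigraph. Ask whether some conflict-free set of them, of total length within the budget, forms a single cycle together with all of $O$. Such a set always expands to an $O$-tour, so there are no false positives. By Theorem 3, a YES-instance has such a set with probability at least $1-2^{-k}$.

This question is in NP. SHORTEST $K$-CYCLE is NP-hard, as $K=V(G)$ gives HAMILTONIAN CYCLE. A Karp reduction therefore produces the kernel. □

**Further problems.** Theorem 4 extends to positive integer edge lengths given in unary, by subdividing edges. It also covers shortest $s$–$t$ paths through $K$, by adding to $K$ a new vertex adjacent to $s$ and $t$.

When only the end sets of the paths are prescribed, Section 4 is not needed, and the method works in directed graphs. Let $S$ and $S'$ be disjoint sets of vertices of in-degree zero and out-degree zero respectively, with $k=|S|+|S'|$. For $X\subseteq S$ and $Y\subseteq S'$ of equal size, an *$(X,Y)$-linkage* is a system of $|X|$ disjoint paths from $X$ to $Y$.

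**Theorem 5.** *Given a digraph with such sets $S,S'$, one can compute in randomized polynomial time a nondeterministic circuit of size $(k+\log n)^{\mathcal O(1)}$ with input $(X,Y,\ell)$. It accepts only if there is an $(X,Y)$-linkage with at most $\ell$ arcs. With probability at least $1-2^{-k}$, it accepts all such triples.*

*Proof.* Choose a prime $p>m$ with $p=\mathcal O(m)$. Apply Lemma 1 over $\mathrm{GF}(p)$, with $T=S\cup S'$ and the random weights $w_0$. Identity (1) holds with signs, so the forms describe the lightest $(X,Y)$-linkage whenever it is unique.

Let $\mathrm{in}_v$ and $\mathrm{out}_v$ be the sums of the forms of the arcs entering and leaving $v$. Consider the equations $\beta^2=\beta$, where $\beta$ ranges over all $\alpha_e$, $\mathrm{in}_v$ and $\mathrm{out}_v$. Add the equations $\mathrm{in}_v=\mathrm{out}_v$ for $v\notin T$. All have degree at most two in $d$ variables, so a basis of $\mathcal O(d^2)$ equations has the same solutions. Since $p>m$, each solution describes a set of arcs that forms disjoint paths between terminals, and possibly some cycles.

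The circuit guesses $\lambda$ and checks the basis equations. It checks that the used terminals are exactly $X\cup Y$, and that $\sum_e\alpha_e(\lambda)$, read as an integer below $p$, is at most $\ell$. These checks need only $k+1$ further linear forms. Taking the disjunction of $2k$ independent circuits handles all of the at most $2^k$ pairs $(X,Y)$ with the stated probability. □

## 6 Conclusion

We have shown that a shortest cycle through specified vertices can be found by solving one instance whose size is polynomial in the number of those vertices. The proof combines an algebraic constraint on the optimal solution with an exchange argument. The first confines the solution to a space of small dimension. The second shows that only two of its segments can compete for a route over a long distance.

Three limitations remain. The degree of the polynomial is large, and we made no attempt to reduce it. The construction is randomized, although Theorem 3 uses randomness only to isolate a tour. Finally, edge lengths must be given in unary, because they appear as exponents in Lemma 1. It would be interesting to obtain a deterministic kernel for binary lengths. One can also ask whether the list in Theorem 3 can be replaced by a small weighted graph with the same optimum in every context.
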